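\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \hspace*{\fill}\rule{0.5em}{0.5em}}

\newcommand{\eps}{\epsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ree}{\mathrm{Re}\,}
\newcommand{\Imm}{\mathrm{Im}\,}

\title{Invariant tori that cross resonances in three dimensional volume-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where invariant tori persist in analytic perturbations of
integrable three-dimensional volume-preserving maps with one fast angle and
two slow variables. The fast frequency may vary by order one along the
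averaged trajectories. Each trajectory then crosses a dense set of resonances,
and such maps have been expected to have no barriers to transport. We prove,
under twist conditions, that only the resonances present in the first order of
the perturbation matter. In any shell that avoids them, invariant tori exist
for every small value $\eps$ of the perturbation parameter and fill all but
$o(1)$ of the volume. Resonances of higher order therefore cause no global
dispersion. Conversely, no such tori exist near an averaged torus that meets
a first-order resonance. The criterion is applied to Hill's spherical vortex
with strong swirl and to a two-action ABC map.
\end{abstract}

\section{Introduction}\label{intro}

According to the KAM theorem \cite{kol,arnold,SM}, most quasi-periodic motions
of a nondegenerate integrable Hamiltonian system survive a small perturbation.
Its counterpart for volume-preserving maps with one action \cite{CS,Xia} has a
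direct physical meaning. An invariant two-torus separates three-dimensional
space, so it is a surface that no particle of a time-periodic incompressible
flow can cross. The existence of such barriers decides whether a weakly
perturbed flow can mix.

Many flows are close to a flow with closed streamlines. Their period maps have
two actions and one fast angle $x$. To first approximation the two slow
variables follow an averaged planar Hamiltonian system. In action-angle
coordinates $(y,z)$ of that system, the period map is a perturbation of
\begin{equation}\label{model}
(x,y,z)\mapsto\big(x+f(y,z),\;y+\eps g(z),\;z\big),
\end{equation}
and the candidates for barriers are the levels $z=\mathrm{const}$. An example
is Hill's spherical vortex with a line vortex on its axis \cite{MW,VM}. In
cylindrical coordinates $(r,\vartheta,\zeta)$, with $R=r^2/2$, it is the flow
\begin{equation}\label{hill}
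\dot R=2R\zeta,\qquad \dot\zeta=1-4R-\zeta^2,\qquad
\dot\vartheta=\frac{1}{\eps R}.
\end{equation}
When the swirl is strong, $\vartheta$ is the fast angle. Its frequency is
proportional to $1/R$ and changes by order one along each meridional
streamline.

Vaidya and Mezi\'c \cite{VM} proved persistence of tori when $f$ depends on
$z$ alone and $g''>0$. In that case the resonances $f\in\mathbb Q$ occur on
whole levels, and the tori are found between them. In general $f$ depends on
$y$, and every level crosses infinitely many resonances. Feingold, Kadanoff
and Piro \cite{FKP,PF} observed that orbits jump between levels at these
crossings. This resonance-induced dispersion has been studied in
\cite{CFP95,CFP96,Mezic,SolMez,VNM,VWG}.

Its extent has remained unsettled. Cartwright, Feingold and Piro argued that
two-action maps have no barriers to motion \cite{CFP96}, and that the regions
missed by the leading resonance are eventually reached through the dense
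resonances of higher order \cite{CFP95}. Quantitative theories of resonant
mixing, on the other hand, compute the mixed volume from the leading resonance
alone \cite{VWG}. The available theorems do not decide between these views.
Perpetual adiabatic invariance \cite{arnold}, averaging for maps with nearly
constant frequency \cite{DM}, and the theorem of \cite{VM} all require the
motion to stay away from resonances.

In this paper we show that the resonances of higher order do not destroy the
barriers. Call a level \emph{active} if it passes through a resonance at which
the first-order perturbation of the slow variables has a nonzero resonant
Fourier coefficient. We prove that every shell free of active levels is filled
by invariant tori up to a set of measure $o(1)$, for every small $\eps$
(Theorem~\ref{main}). We also prove that there are no such tori at an active
level (Theorem~\ref{converse}). When $f$ depends on $y$, the two theorems
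together cover all but countably many levels. An orbit on one of our tori
passes through every resonance in a whole interval of values of $f$, again and
again, and yet conserves $z$ to order $\eps$ for all time.

The proof has to overcome two difficulties. First, the resonant terms of order
$\eps^2$ cannot be removed by averaging. We keep them and follow the orbits
through one full period of the slow motion. A resonant term of size $\delta$
changes $z$ by about $\delta\eps^{-1/2}$ during a crossing, and so changes the
phase at the next crossing by about $\delta\eps^{-3/2}$. We show that this is
also the combined effect of all the resonances. For $\delta=\eps^2$, the
return map over a slow period is therefore $\sqrt\eps$-close to an integrable
map with one action and two angles.

Second, the frequency curve of the return map is almost straight. Its
curvature is of order $\eps$, and the perturbation changes that curvature by
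the same order. The nondegeneracy needed for a KAM iteration is thus not
inherited from the unperturbed map. We recover it by continuing the frequency
correction to complex values of the action and estimating a harmonic measure.
This step gives the result for all small $\eps$, with no exclusion of
parameters.

Several of the tools are known. Division by resonant denominators is used as
in \cite{LMM}. Passing to a return map by gluing the sides of a fundamental
domain follows \cite{Yoccoz}, and the splitting used to solve a difference
equation is of the kind found in \cite{Gelfreich}. Quasi-analyticity and
harmonic measure enter small divisor problems in \cite{MS,Krikorian}. The
final iteration is a version of those in \cite{SM,CS,Xia}. We give it in full
because the dependence on the small curvature matters.

Section~\ref{form} states the results and Section~\ref{proofs} proves them.
Section~\ref{appl} treats Hill's vortex and an ABC map, and
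Section~\ref{conc} lists what remains open.

\section{Formulation of the theorem}\label{form}

Let $\TT=\RR/\ZZ$, $e(t)=\exp(2\pi it)$ and $\|t\|=\mathrm{dist}(t,\ZZ)$. We
study the mapping
\begin{equation}\label{map}
M=\left\{\begin{array}{ccl}
x_1&=&x+f(y,z)+\eps X(x,y,z)+O(\eps^2)\\
y_1&=&y+\eps g(z)+\eps Y(x,y,z)+O(\eps^2)\\
z_1&=&z+\eps Z(x,y,z)+O(\eps^2),
\end{array}\right.
\end{equation}
which is real analytic in $(x,y)\in\TT^2$, $z\in(a,b)$ and $\eps$ near $0$.
The function $f$ is real valued, and $Y,Z$ have zero mean in $x$. Every
analytic volume-preserving perturbation of a two-action map takes this form
over an annulus of closed orbits of its averaged system. We write
\[
I=(y,z),\qquad F=(Y,Z)=\sum_{k\ne0}F_k(I)e(kx),\qquad
\bar f(z)=\int_0^1f(y,z)\,dy .
\]

\begin{assumption}\label{A1}
$M$ preserves volume and has zero flux. That is, for the sets $B=\{z<z_*\}$,
\begin{equation}\label{flux}
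\int(1_B\circ M-1_B)\,d\mathrm{vol}=0 .
\end{equation}
\end{assumption}

By volume preservation, (\ref{flux}) then holds for every Borel set $B$ that
agrees with $\{z<z_*\}$ outside a compact subset of $\TT^2\times(a,b)$. The
flux vanishes automatically if the levels bound solid tori on which $M$ is
defined and preserves volume.

\begin{assumption}\label{A2}
$g>0$, and the gradient of $f$ does not vanish.
\end{assumption}

\begin{assumption}\label{A3}
The functions $1,\bar f,g$ are linearly independent over $\RR$.
\end{assumption}

For $f=z$, Assumption~\ref{A3} says only that $g$ is not affine.

A point $I$ is \emph{active} if $kf(I)\in\ZZ$ and $F_k(I)\neq0$ for some
$k\ne0$. A level $z_*$ is active if it contains an active point. We denote the
set of active levels by $\mathcal S$.

A \emph{$\delta$-torus at the level $z_*$} is an invariant continuous graph
$z=\Gamma(x,y)$ over $\TT^2$ with the following property. There is a number
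$\nu$ such that every orbit on the graph, with $y$ lifted to $\RR$, satisfies
\[
|z_n-z_*|\le\delta,\qquad |y_n-y_0-n\nu|\le\delta\qquad\text{for all }n\ge0 .
\]

\begin{theorem}\label{main}
Let $M$ satisfy Assumptions \ref{A1}, \ref{A2} and \ref{A3}. Let
$J\subset(a,b)$ be a compact interval disjoint from the closure of
$\mathcal S$. There are $C,\eps_0>0$ and a function $\eta(\eps)$, tending to
$0$ with $\eps$, such that for every $\eps\in(0,\eps_0)$ the mapping $M$ has a
family of invariant tori with the following properties.
\begin{enumerate}
\item Each is a real analytic $C\eps$-torus at some level $z_*$.
\item On each, $M$ is analytically conjugate to a minimal translation with
rotation vector $\big(\bar f(z_*)+O(\eps),\ \eps g(z_*)+O(\eps^2)\big)$.
\item The points of $\TT^2\times J$ that lie on none of them have measure at
most $\eta(\eps)$.
\end{enumerate}
Moreover, every orbit that starts in $\TT^2\times J$ satisfies
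$|z_n-z_0|\le\eta(\eps)$ for all $n$.
\end{theorem}

Nothing is assumed about the resonant part of the terms $O(\eps^2)$ in
(\ref{map}). The condition on the first-order term is necessary.

\begin{theorem}\label{converse}
If $z_*\in\mathcal S$, there is $c>0$ such that, for all small $\eps$, there
is no $c\sqrt\eps$-torus at the level $z_*$. If $kf\in\ZZ$ and $Z_k\ne0$ at
some point of this level, then no invariant graph at all lies in
$|z-z_*|\le c\sqrt\eps$.

If Assumption~\ref{A2} holds and $\partial_yf\not\equiv0$, then
$\overline{\mathcal S}\setminus\mathcal S$ is at most countable.
\end{theorem}

If $F$ is a trigonometric polynomial in $x$, a compact region contains only
finitely many active resonances. The same is true for the period map of a flow
with nonzero fast frequency whose forcing has finitely many harmonics in time,
whatever its spatial profile (see Section~\ref{appl}). In these classes, the
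hypothesis of Theorem~\ref{main} holds as soon as the shell avoids finitely
many surfaces. At the other extreme, if no $F_k$ vanishes anywhere, every
level on which $f$ is not constant is active.

\section{Proof of the theorems}\label{proofs}

Theorem~\ref{main} is proved by three changes of coordinates. The first
removes the oscillating terms of order $\eps$. The second reduces $M$ to its
return map over one slow period. The third is an infinite sequence of
transformations of the return map.

Fix a compact interval $J'$, disjoint from $\overline{\mathcal S}$, that
contains $J$ in its interior. The letters $C$ and $c$ denote positive
constants independent of $\eps$, and $\eps$ is always taken small enough.

\subsection{First coordinate transformation}

\begin{lemma}\label{normalform}
There is a real analytic change of coordinates, $O(\eps)$-close to the
identity on a fixed complex neighborhood of $\TT^2\times J'$, after which
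\begin{equation}\label{nf}
M=N+\big(\eps^2E^x,\ \eps^2\mathsf R+\eps^3E^I\big),\qquad
N(x,y,z)=\big(x+f_\eps(y,z),\,y+\eps g_\eps(z),\,z\big).
\end{equation}
Here $E^x,E^I,\mathsf R$ are holomorphic and bounded uniformly in $\eps$, the
function $\mathsf R$ has zero mean in $x$, $f_\eps=f+O(\eps)$ and
$g_\eps=g+O(\eps)$. Furthermore
\begin{equation}\label{sigma}
f_\eps(y,z)=\bar f_\eps(z)+\sigma(y+\eps g_\eps(z),z)-\sigma(y,z),
\end{equation}
where $\bar f_\eps=\bar f+O(\eps)$, the function $\sigma=O(1/\eps)$ is
periodic in $y$, and $\eps g_\eps\partial_y\sigma=f-\bar f+O(\eps)$.
\end{lemma}

\begin{proof}
Let $M_*(x,I)=(x+f(I),I)$ and write
$M=M_*\circ(\id+\eps V+O(\eps^2))$. The field $V$ is divergence free, and its
$I$-component is $(g,0)+F$. Let $\bar V$ be its mean in $x$.

Near each point of $\TT\times J'$ choose analytic coordinates $(f,s)$ on a
small bidisc. The zeros of $e(kf)-1$ are simple and lie on the lines $f=p/k$.
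Since there are no active points, $F_k$ vanishes on the real part of each such
line, hence on the whole line. Outside the discs $|f-p/k|<c/|k|$ we have
$|e(kf)-1|\ge c'>0$. By the maximum principle, the functions
\[
U_k^I=\frac{F_k}{e(kf)-1},\qquad
U_k^x=-\frac{\mathrm{div}_I\,U_k^I}{2\pi ik}
\]
are holomorphic and $O(e^{-c|k|})$ on a complex neighborhood that does not
depend on $k$. So $U=\sum_{k\neq0}U_ke(kx)$ is a real analytic
divergence-free field.

Conjugation by $\id+\eps U$ replaces $V$ by $V+U-(M_*)^*U$. The field
$V-\bar V+U-(M_*)^*U$ is divergence free, has no $I$-component, and has zero
mean in $x$. It therefore vanishes, and the mapping becomes
\[
x_1=x+f+\eps f^{(1)}(I)+O(\eps^2),\qquad
I_1=I+\eps(g,0)+\eps^2\big(F^{(2)}(I)+\mathsf R(x,I)\big)+O(\eps^3),
\]
where $\mathsf R$ has zero mean in $x$.

A further change $I\mapsto I+\eps s(I)$, with $s=(s^y,s^z)$, keeps this form
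and adds $(g's^z,0)-g\,\partial_ys$ to $F^{(2)}$. Choosing first $s^z$ and
then $s^y$, we make $F^{(2)}=(g^{(1)}(z),g^{(2)}(z))$ independent of $y$. The
invariant volume now has density $1+O(\eps)$, so the flux through a level is
$\eps^2g^{(2)}(z)+O(\eps^3)$. Hence $g^{(2)}=0$.

Finally put $g_\eps=g+\eps g^{(1)}$ and $\tilde f=f+\eps f^{(1)}$. Let
$\bar f_\eps$ be the mean of $\tilde f$ in $y$, and set
\[
\sigma=\frac1{\eps g_\eps}\int_0^y(\tilde f-\bar f_\eps)\,dy
-\frac12\tilde f .
\]
Define $f_\eps$ by (\ref{sigma}). Taylor's formula gives
$f_\eps=\tilde f+O(\eps^2)$, and we absorb the difference in $E^x$.
\end{proof}

We work in these coordinates until the end of Section~\ref{endproof}. Formula
(\ref{flux}) holds with respect to the transformed volume.

\subsection{Passage through the resonances}

Put $A(z)=(-\bar f/g,\,1/g)$. Up to sign, $\det(A',A'')$ is the Wronskian of
$1,\bar f/g,1/g$. By Assumption~\ref{A3} it has finitely many zeros in $J$.
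For $\gamma>0$ let $\eta_k=\gamma k^{-3}$, and let $J_\gamma$ be the set of
$z_0\in J$ that satisfy
\begin{gather}
|\det(A'(z_0),A''(z_0))|\ge\gamma,\qquad
|m\cdot A'(z_0)|\ge\gamma|m|^{-2}\quad(m\in\ZZ^2\setminus\{0\}),
\label{good1}\\
|\partial_yf(y,z_0)|\ge\eta_k\quad\text{or}\quad
\mathrm{dist}\big(f(y,z_0),\tfrac1k\ZZ\big)\ge\eta_k^2
\qquad(y\in\TT,\ k\ge1).\label{good2}
\end{gather}
Condition (\ref{good2}) says that the resonances are crossed transversally.

\begin{lemma}\label{weyl}
The measure of $J\setminus J_\gamma$ tends to $0$ with $\gamma$. Let
$z_0\in J_\gamma$ and $\tau_0=1/(\eps g(z_0))$. Every real orbit of $N$ with
$|z-z_0|\le\sqrt\eps$ satisfies
\begin{equation}\label{expsum}
\Big|\sum_{j<n}e(kx_j)\Big|\le C|k|^{20}\eps^{-1/2}\qquad
(k\neq0,\ n\le3\tau_0),
\end{equation}
where $C$ depends only on $\gamma$ and the mapping.
\end{lemma}

\begin{proof}
Away from the zeros of $\det(A',A'')$, the direction of $A'$ turns at a speed
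bounded from below. There the inequality for $m$ in (\ref{good1}) fails on a
set of measure $O(\gamma|m|^{-3})$, which is summable over $m$.

For (\ref{good2}), fix $k$ and one of the $O(k)$ values $p/k$ near the range
of $f$. Suppose that $|\partial_yf|<\eta_k$ and $|f-p/k|<\eta_k^2$ at some
point $(y,z)$. Take a grid of $O(1/\eta_k)$ points in $\TT$ with spacing at
most $\eta_k$. At the grid point $y_j$ nearest to $y$ we have
$|f(y_j,z)-p/k|\le C\eta_k^2$ and $|\partial_yf(y_j,z)|\le C\eta_k$. For
small $\gamma$, Assumption~\ref{A2} gives $|\partial_zf(y_j,z)|\ge c$. For
each $j$, these conditions confine $z$ to a set of measure $O(\eta_k^2)$. The
total excluded measure is $O(\sum_kk\eta_k)=O(\gamma)$.

We turn to (\ref{expsum}) and take $k>0$. The bound is trivial if
$k>\eps^{-1/40}$. Otherwise $\eta_k^2\gg\sqrt\eps$. Split the sum into
$O(\eta_k^{-2})$ blocks, on each of which $y_j$ varies by at most
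$c\eta_k^2$. By (\ref{good2}), each block is of one of two types.

In the first type, $\|kf_\eps\|\ge\eta_k^2/2$ throughout. Write
\[
e(kx_j)=\frac{e(kx_{j+1})-e(kx_j)}{e(kf_\eps(y_j,z))-1}.
\]
Summation by parts bounds the block by $Ck\eta_k^{-4}$.

In the second type, $|\partial_yf|\ge\eta_k/2$ throughout. By (\ref{sigma}),
$kx_j=\varphi(j)$, where
\[
\varphi(t)=k\big(\mathrm{const}+t\bar f_\eps+\sigma(y_0+t\eps g_\eps,z)\big),
\qquad \varphi''=k\eps g_\eps\big(\partial_yf+O(\eps)\big).
\]
Van der Corput's inequality \cite[Ch.~V, \S4]{Zygmund} states that if
$|\varphi''|\ge\lambda>0$ on $[s,t]$, then
\[
\Big|\sum_{s<j\le t}e(\varphi(j))\Big|\le
C\big(|\varphi'(t)-\varphi'(s)|+1\big)\big(\lambda^{-1/2}+1\big).
\]
It bounds the block by $Ck(\eps\eta_k)^{-1/2}$. Adding the blocks gives
(\ref{expsum}).
\end{proof}

From now on we fix $\gamma$ and $z_0\in J_\gamma$. Constants may depend on
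$\gamma$, but not on $z_0$. Introduce the norm
$|(x,I)|_\eps=\max(|x|,|I|/\eps)$ and the family
\[
M_\mu=N+\big(\mu^2\eps E^x,\ \mu\eps^{3/2}\mathsf R+\mu^2\eps^2E^I\big),
\qquad\mu\in\mathbb C .
\]
Then $M_0=N$ and $M_{\sqrt\eps}=M$. The next lemma controls $M_\mu$ for all
$\mu$ in a disc of fixed radius.

\begin{lemma}\label{passage}
There are $\rho,\mu_0,C>0$ with the following property. Let $p^*$ be a real
point with $|z(p^*)-z_0|\le\sqrt\eps$, and let $p$ be a complex point with
$|p-p^*|_\eps\le\rho$. Then
\[
|M_\mu^np-N^np|_\eps\le C|\mu|\qquad(|\mu|\le\mu_0,\ 0\le n\le3\tau_0).
\]
\end{lemma}

\begin{proof}
Write $M_\mu^jp=(x_j,I_j)$ and $N^jp^*=(x_j^*,I_j^*)$. The form of $N$ gives
$|N^jp-N^jp^*|_\eps\le C\rho$. Suppose, by induction, that
$|M_\mu^jp-N^jp|_\eps\le\rho$ for $j<n$. If $\rho$ is small, these points lie
well inside the domain of analyticity.

The differences $\xi_j=x_j-x_j^*$ are $O(\rho)$. Both $\xi_j$ and $I_j$ change
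by $O(\eps)$ at each step. So the amplitudes $\mathsf R_k(I_j)e(k\xi_j)$ have
size and total variation $O(e^{-c|k|})$ over $j<n$. Summation by parts and
(\ref{expsum}) give, for $l\le n$,
\[
\Big|\sum_{j<l}\mathsf R(x_j,I_j)\Big|
=\Big|\sum_{k\ne0}\sum_{j<l}\mathsf R_k(I_j)e(k\xi_j)\,e(kx_j^*)\Big|
\le C\eps^{-1/2}.
\]
Now sum the three equations of $M_\mu$ in the order $z,y,x$, using
$l=O(1/\eps)$. The orbit differs from $N^lp$ by $O(|\mu|\eps)$ in $z$, then by
$O(|\mu|\eps)$ in $y$, and then by $O(|\mu|)$ in $x$. The induction closes if
$C\mu_0\le\rho$.
\end{proof}

\subsection{Second coordinate transformation}

Lift $y$ to $\RR$, and let $D$ be the translation $y\mapsto y+1$. It commutes
with $M_\mu$. Introduce coordinates $(\theta,h)$, $\theta=(\xi,\tau)$, by
\[
\Lambda(\xi,\tau,h)=\big(\xi+\tau\bar f_\eps(z)+\sigma(y,z),\ y,\ z\big),
\qquad y=\eps g_\eps(z)\tau,\quad z=z_0+\eps h .
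\]
Let $T$ be the translation $\tau\mapsto\tau+1$. By (\ref{sigma}),
\[
N\Lambda=\Lambda T,\qquad D\Lambda=\Lambda G_*,\qquad
G_*(\theta,h)=(\theta+\alpha(h),h),
\]
where $\alpha(h)=\eps^{-1}(-\bar f_\eps/g_\eps,\,1/g_\eps)(z_0+\eps h)$. Put
$v=A'(z_0)$ and $w=A''(z_0)$. For $|h|\le2\eps^{-1/5}$ we have
\begin{equation}\label{alpha}
\alpha'=v+O(\eps^{4/5}),\qquad \alpha''=\eps w+O(\eps^{9/5}).
\end{equation}
For $|y|\le4$, the derivatives of $\Lambda$ and $\Lambda^{-1}$ are bounded if
the phase space carries the norm $|\cdot|_\eps$ and $(\theta,h)$ the usual
one.

\begin{lemma}\label{return}
There is a real analytic map $\Phi$, defined for $\xi\in\TT$,
$-4<\tau<2\tau_0$ and $|h|<5$, with $\Phi-\id=O(\sqrt\eps)$ in $C^1$, such
that $\mathcal K=\Lambda\Phi$ has the following properties.
\begin{enumerate}
\item $M\mathcal K=\mathcal KT$.
\item For $|\tau|<3$ and $|h|<4$ we have $D\mathcal K=\mathcal KG$, where
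\begin{equation}\label{G}
G=G_*+\sqrt\eps\,P+\eps Q .
\end{equation}
The functions $P,Q$ are real analytic and periodic in $\theta\in\TT^2$, and
$P$ has zero mean in $\theta$. For some $\rho>0$ they are holomorphic and
bounded by $C$ on $|\Imm\theta|,|\Imm h|<2\rho$, $|\Ree h|<\eps^{-1/5}$.
\item (Intersection property.) The graph of every continuous function
$\Gamma:\TT^2\to[-2,2]$ meets its image under $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde M_\mu=\Lambda^{-1}M_\mu\Lambda$. By Lemma~\ref{passage}, after
decreasing $\rho$,
\begin{equation}\label{long}
|\tilde M_\mu^n-T^n|\le C|\mu|\qquad(0\le n\le3\tau_0)
\end{equation}
on the set where $|\Ree\tau|<10$, $|\Ree h|<\eps^{-1/4}$ and all imaginary
parts are smaller than $\rho$.

\emph{A difference equation.} Let $r(\tau)$ be bounded and holomorphic for
$|\Ree\tau|<5$, $|\Imm\tau|<\rho/2$. Let $\chi$ be a smooth function of
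$\Ree\tau$, equal to $0$ for $\Ree\tau\le-1$ and to $1$ for $\Ree\tau\ge1$.
Integrating over this rectangle with respect to area, set
\[
q(\tau)=\frac1\pi\iint\frac{e^{-(\tau-t)^2}}{\tau-t}\,r(t)\,
\bar\partial\chi(t)\,dA(t),\qquad r_-=\chi r-q,\qquad r_+=(1-\chi)r+q .
\]
Since $\bar\partial q=r\,\bar\partial\chi$, the functions $r_-$ and $r_+$ are
holomorphic in the half-strips $\Ree\tau<5$ and $\Ree\tau>-5$, respectively.
Both have Gaussian decay. Hence
\[
\mathcal Lr(\tau)=\sum_{j\ge1}r_-(\tau-j)-\sum_{j\ge0}r_+(\tau+j)
\]
is holomorphic for $-5<\Ree\tau<6$. It satisfies
$\sup|\mathcal Lr|\le C\sup|r|$ and $\mathcal Lr(\tau+1)-\mathcal Lr(\tau)=r(\tau)$.
The operator $\mathcal L$ preserves reality and holomorphic dependence on
parameters.

\emph{Construction of $\Phi$.} Consider the equation
\[
\phi=\mathcal L\big[(\tilde M_\mu-T)\circ(\id+\phi)\big]
\]
for bounded holomorphic $\phi$, periodic in $\xi$, on the set where
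$-5<\Ree\tau<6$, $|\Ree h|<\eps^{-1/4}-1$ and the imaginary parts are smaller
than $\rho/2$. By (\ref{long}) and Cauchy's estimate, the right side is a
contraction of the ball $\sup|\phi|\le\rho/4$ if $\mu_0$ is small. The fixed
point is holomorphic in $\mu$ and is $O(|\mu|)$.

The map $\Phi_\mu=\id+\phi$ satisfies $\tilde M_\mu\Phi_\mu=\Phi_\mu T$. We
use this identity to extend it to $-5<\Ree\tau<2\tau_0+1$. By (\ref{long}),
the extension still satisfies $\Phi_\mu-\id=O(|\mu|)$. On a slightly smaller
domain it is $C^1$-close to the identity, and so invertible.

After decreasing $\rho$ and $\mu_0$ again, the map
$G_\mu=\Phi_\mu^{-1}G_*\Phi_\mu$ is defined for $|\Ree\tau|<3$,
$|\Ree h|<\eps^{-1/5}$ and imaginary parts smaller than $2\rho$. It satisfies
$G_\mu-G_*=O(|\mu|)$. Since $G_*$ commutes with $\tilde M_\mu$, the map
$G_\mu$ commutes with $T$. So $G_\mu-G_*$ extends periodically in $\tau$.

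The function $\mathsf R$ has zero mean in $x$, and $\Lambda$ commutes with
translations of the first coordinate. Therefore
$\partial_\mu\tilde M_\mu|_{\mu=0}$ has zero mean in $\xi$. The same follows
for $\dot\Phi=\partial_\mu\Phi_\mu|_{\mu=0}$, because $\mathcal L$ acts only
on $\tau$, and then for
\[
P=\partial_\mu G_\mu|_{\mu=0}=dG_*\,\dot\Phi-\dot\Phi\circ G_* .
\]
Cauchy's estimate on the disc $|\mu|\le\mu_0$ gives $P=O(1)$ and
$G_\mu=G_*+\mu P+O(|\mu|^2)$. Taking $\mu=\sqrt\eps$ proves the first two
statements.

\emph{The intersection property.} Suppose that the graph of $\Gamma$ misses
its image, and let $\mathcal U=\{h<\Gamma(\theta)\}$. Then one of
$\mathcal U$ and $G^{-1}\mathcal U$ contains the closure of the other. So
$1_{\mathcal U}-1_{\mathcal U}\circ G$ has constant sign and is nonzero on an
open set.

On the lifted phase space, define $\psi=1$ for $z<z_0-3\eps$ and $\psi=0$ for
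$z>z_0+3\eps$. At the remaining points in the range of $\mathcal K$, define
$\psi=1_{\mathcal U}\circ\mathcal K^{-1}$. Then $\psi\circ M=\psi$. Near
$y=0$, $z=z_0$ we also have
$\psi\circ D=1_{\mathcal U}\circ G\circ\mathcal K^{-1}$.

Apply (\ref{flux}) to the set $B=\{0\le y<1,\ \psi=1\}$, regarded as a subset
of $\TT^2\times J'$. Only points that cross $y=1$ in one step contribute, so
\[
0=\int_{\{y<0\le y\circ M\}}(\psi-\psi\circ D)\,d\mathrm{vol}.
\]
Near $z=z_0$, the domain of integration corresponds under $\mathcal K$ to a
fundamental domain of $T$. The integral is therefore not zero, which is a
contradiction.
\end{proof}

\subsection{Curvature of the frequency curve}

Let $K=\log^2(1/\eps)$, and let $\langle\cdot\rangle$ denote the mean over
$\theta\in\TT^2$. Define $W=\sum_{0<|m|\le K}W_m(h)e(m\cdot\theta)$ by
\begin{equation}\label{homol}
W_m^h=\frac{P_m^h}{e(m\cdot\alpha)-1},\qquad
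W_m^\theta=\frac{P_m^\theta+\alpha'W_m^h}{e(m\cdot\alpha)-1}.
\end{equation}
Then $W\circ G_*-dG_*\,W$ is the truncation of $P$ to $|m|\le K$. Put
\[
b(h)=\langle Q^\theta+dP^\theta\,W\rangle,\qquad
\kappa(h)=\det\big(v,\,w+b''(h)\big),\qquad
\Delta(h)=\min\Big(1,\min_{0<|m|\le K}\|m\cdot\alpha(h)\|\Big).
\]
We shall see that the perturbed frequency curve is $\alpha+\eps b$, up to
smaller terms. Its curvature is then governed by $\eps\kappa$. The term $b''$
need not be small compared with $w$. The next lemma shows that it cannot
cancel $w$ on a large set.

\begin{lemma}\label{curvature}
The measure of
\[
\Sigma_0=\{h\in[-1,1]:\ \Delta(h)\ge K^{-6},\ |\kappa(h)|\ge\eps^{1/200}\}
\]
tends to $2$ as $\eps\to0$, uniformly in $z_0\in J_\gamma$.
\end{lemma}

\begin{proof}
By (\ref{good1}) and (\ref{alpha}), for $0<|m|\le K$,
\begin{equation}\label{twist}
|m\cdot\alpha'(h)|\ge c|m|^{-2},\qquad
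|\Imm m\cdot\alpha(h)|\ge c|m|^{-2}|\Imm h| .
\end{equation}
So $b$ and $\kappa$ are meromorphic in the strip, and all their poles are
real. The coefficients $P_m$ decay exponentially, and
$|e(t)-1|\ge c\min(1,\|t\|)$ for all complex $t$. Hence, for
$|\Imm h|\le3\rho/2$,
\begin{equation}\label{bbound}
|b(h)|\le C+C\sum_{0<|m|\le K}
\frac{e^{-c|m|}}{\min(1,\|m\cdot\alpha(h)\|)^2}.
\end{equation}

By (\ref{twist}) and (\ref{bbound}), $b$ is bounded on
$\rho/4\le\Imm h\le\rho$ by a constant independent of $\eps$. So $b'$ is
bounded on the line $\Imm h=\rho/2$, and
\[
\Big|\int_{-L}^L\kappa(t+i\rho/2)\,dt\Big|\ge2L\gamma-C,
\]
with $C$ independent of $L$. Fix $L\ge2$ with $L\gamma\ge C$. There is then a
point $h_*$ with
\[
\Imm h_*=\rho/2,\qquad|\Ree h_*|\le L,\qquad|\kappa(h_*)|\ge\gamma/2 .
\]

Let $\mathcal R$ be the rectangle $|\Ree h|<L+1$, $0<\Imm h<\rho$. Cauchy's
estimate on discs of radius $c\Delta/K$, applied to (\ref{bbound}), gives
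$|\kappa|\le CK^2\Delta^{-4}$ on $\partial\mathcal R$. By (\ref{twist}), we
have $\Delta\ge cK^{-2}\,\Imm h$ on the three upper sides, and on the lower
side
\begin{equation}\label{Deltameas}
\mathrm{meas}\{t\in[-L-1,L+1]:\ \Delta(t)<s\}\le CK^5s .
\end{equation}
Indeed there are $O(K^2)$ vectors $m$, and each $m\cdot\alpha$ passes through
$O(K)$ integers at speed at least $cK^{-2}$. It follows that
\[
\int_{\partial\mathcal R}\log^+|\kappa|\;|dh|\le C\log K .
\]

The function $\kappa$ is holomorphic in $\mathcal R$ and meromorphic near its
closure. So $\log|\kappa(h_*)|$ is at most the integral of $\log|\kappa|$
against the harmonic measure of $\mathcal R$ at $h_*$. The density of this
measure is bounded above on $\partial\mathcal R$ and below on $[-1,1]$, by
constants that depend only on $L$ and $\rho$. Let $\mathcal E$ be the subset
of $[-1,1]$ on which $|\kappa|<\eps^{1/200}$. Then
\[
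\log(\gamma/2)\le C\log K-c\,\mathrm{meas}(\mathcal E)\log(1/\eps).
\]
Thus $\mathrm{meas}(\mathcal E)\le C\log K/\log(1/\eps)$, which tends to $0$.
Together with (\ref{Deltameas}) for $s=K^{-6}$, this proves the lemma.
\end{proof}

\subsection{Infinite sequence of coordinate transformations}

In this subsection and the next, $o(1)$ refers to $\eps\to0$ with $\gamma$
fixed, uniformly in $z_0\in J_\gamma$.

\begin{lemma}\label{kam}
There are a compact set $\Sigma\subset[-1,1]$ of measure $2-o(1)$ and a
homeomorphism $\Psi$ of $\TT^2\times\RR$ with the following properties. The
supremum and the Lipschitz constant of $\Psi-\id$ are $o(1)$. For
$h\in\Sigma$, the map $\Psi(\cdot,h)$ is real analytic and
\[
G\,\Psi(\theta,h)=\Psi(\theta+\beta(h),h),
\]
where $\beta(h)=\alpha(h)+o(1)$ and $1,\beta^1(h),\beta^2(h)$ are rationally
independent.
\end{lemma}

\begin{proof}
Write $\mathcal N_r(\Sigma)$ for the complex $r$-neighborhood of a real set
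$\Sigma$. Define
\[
d_0=\eps^{9/10},\quad d_{n+1}=d_n^{3/2},\quad r_n=d_n^{1/100},\quad
\gamma_n=r_n^{5/4},\quad K_n=\log^2(1/d_n),
\]
and $s_0=\rho/2$, $s_{n+1}=s_n-\rho/(8(n+1)^2)$. Then $s_n>\rho/4$. Any fixed
power of $K_n$ or of $(s_n-s_{n+1})^{-1}$ is smaller than $r_n^{-1/10}$.

\emph{The initial step.} On $\mathcal N_{K^{-8}}(\Sigma_0)$ we have
$\Delta\ge K^{-6}/2$. On the neighborhood of half that radius, $W$, $b$ and
their derivatives of order at most three are therefore $O(K^C)$. The Fourier
tail $|m|>K$ of $P$ is smaller than any power of $\eps$ on
$|\Imm\theta|<\rho$. Taylor's formula, with $d^2G_*=O(\eps)$, shows that
conjugation by $\id+\sqrt\eps\,W$ turns $G$ into
\[
G_0=G_*+\eps(Q+dP\,W)+O(\eps^{3/2}K^C).
\]
Put $\beta_0=\alpha+\eps b$. Then, for $n=0$,
\begin{equation}\label{Hn}
G_n=(\theta+\beta_n(h),h)+P_n,\qquad|P_n|\le d_n\quad\text{on }
\{|\Imm\theta|<s_n\}\times\mathcal N_{r_n}(\Sigma_n).
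\end{equation}
In addition, on $\mathcal N_{r_0}(\Sigma_0)$,
\begin{equation}\label{start}
|\langle P_0^\theta\rangle|\le\eps^{1.4},\qquad
\beta_0'=v+O(\eps^{4/5}),\qquad
|\det(\beta_0',\beta_0'')|\ge\tfrac12\eps^{1.005}.
\end{equation}
For the last bound, note that
$\det(\beta_0',\beta_0'')=\eps\kappa+O(\eps^{9/5}K^C)$, and that $\kappa$
varies by $O(r_0K^C)\ll\eps^{1/200}$ on a disc of radius $r_0=\eps^{0.009}$.

\emph{The inductive step.} Assume (\ref{Hn}) and
$|\beta_n'-v|\le\eps^{1/2}$. Let
\[
\Sigma_{n+1}=\{h\in\Sigma_n:\ \|m\cdot\beta_n(h)\|\ge\gamma_n
\text{ for }0<|m|\le K_n\},\qquad
V_j=\mathcal N_{jr_{n+1}}(\Sigma_{n+1}).
\]
Since $K_nr_{n+1}\ll\gamma_n$, the divisors are at least $c\gamma_n$ on
$V_{40}$. Define $W_n$ by (\ref{homol}), with $P_n,\beta_n,K_n$ in place of
$P,\alpha,K$. For $h\in V_{30}$ and $|\Imm\theta|<(s_n+s_{n+1})/2$,
\[
|W_n|\le d_nr_n^{-3},\qquad|dW_n|\le d_nr_n^{-5},
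\]
and the Fourier tail $|m|>K_n$ of $P_n$ is at most $d_n^2$. Also
$|\beta_n''|\le C/r_n$ and $|dP_n|\le Cd_n/r_n$ there. Conjugation by
$\id+W_n$ therefore gives, on $\{|\Imm\theta|<s_{n+1}\}\times V_{20}$,
\begin{equation}\label{step}
G_{n+1}=(\theta+\beta_n(h),h)+\langle P_n\rangle+O(d_n^2r_n^{-8}).
\end{equation}
The error term is at most $d_n^{1.9}$.

Choose a smooth function $\chi_n$ on $\RR$, equal to $1$ on $V_{20}\cap\RR$
and supported in $V_{30}$, whose $j$th derivative is $O(r_{n+1}^{-j})$. Then
$\id+\chi_nW_n$ is a diffeomorphism of $\TT^2\times\RR$, at $C^1$ distance
$O(d_nr_n^{-5})$ from the identity. Cut off the initial transformation in the
same way, at the scale $K^{-8}$. Let $\Psi_{n+1}$ be the composition of all
the transformations made so far. It is $o(1)$-close to the identity in $C^1$,
uniformly in $n$, and $G\Psi_{n+1}=\Psi_{n+1}G_{n+1}$ for real $h\in V_{10}$.

The map $\Psi_{n+1}$ sends each torus $h=\mathrm{const}$ to a graph. By the
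intersection property, these tori meet their images under $G_{n+1}$ when
$h\in V_{10}$ is real. So (\ref{step}) gives
$|\langle P_n^h\rangle|\le d_n^{1.9}$ on $V_{10}\cap\RR$.

Apply the two-constants theorem on half-discs of radius $10r_{n+1}$ centered
on $\Sigma_{n+1}$. Within distance $r_{n+1}$ of the center, the circular arc
has harmonic measure at most $\frac4\pi\arctan\frac1{10}<0.13$. Since
$|\langle P_n^h\rangle|\le d_n$ everywhere, we get
$|\langle P_n^h\rangle|\le d_n^{1.78}$ on $V_1$. Thus (\ref{Hn}) holds for
$n+1$, with
\[
\beta_{n+1}=\beta_n+\langle P_n^\theta\rangle .
\]
The derivative of the frequency changes by $O(d_n/r_n)$. These changes add up
to $O(\eps^{0.89})$, so the bound $|\beta_n'-v|\le\eps^{1/2}$ persists.

\emph{The measure estimate.} On $\mathcal N_{r_0}(\Sigma_0)\cap\RR$ define
\[
\hat\beta_n=\beta_0+\sum_{j<n}\chi_j\langle P_j^\theta\rangle .
\]
This function equals $\beta_n$ on $\Sigma_n$. By (\ref{start}), the term $j=0$
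has $C^2$ norm $O(\eps^{1.4}r_0^{-3})$. The other terms have $C^2$ norm
$O(d_jr_j^{-3})$. Hence $\hat\beta_n-\beta_0=O(\eps^{1.3})$ in $C^2$, and
\begin{equation}\label{curv}
\hat\beta_n'=v+O(\eps^{4/5}),\qquad
|\det(\hat\beta_n',\hat\beta_n'')|\ge\tfrac14\eps^{1.005}.
\end{equation}
Cover $\Sigma_0$ by $O(1/r_0)$ intervals of length $r_0$ centered on it. Fix
one of them and a vector $m$ with $0<|m|\le K_n$, and put
$\varphi=m\cdot\hat\beta_n$. This function passes near $O(K_n)$ integers.

Suppose first that $\gamma_n>\eps^5$. Then $K_n\le CK$, so (\ref{good1}) and
(\ref{curv}) give $|\varphi'|\ge cK_n^{-2}$. The set where
$\|\varphi\|<\gamma_n$ has measure $O(K_n^3\gamma_n)$.

Suppose next that $\gamma_n\le\eps^5$. By (\ref{curv}), the direction of
$\hat\beta_n'$ stays in a short arc and turns monotonically, at speed at least
$c\eps^{1.005}$. So the set where $|\varphi'|<\gamma_n^{1/2}$ lies in an
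interval of length $O(\gamma_n^{1/2}\eps^{-1.005})$. On each side of that
interval $\varphi$ is monotone, and there the set where
$\|\varphi\|<\gamma_n$ has measure $O(K_n\gamma_n^{1/2})$.

Now sum over $m$ and over the intervals. In the first case
$r_0^{-1}\le\gamma_n^{-4/5}$. In the second case
$r_0^{-1}\eps^{-1.005}\le\gamma_n^{-0.21}$. In both,
\[
\mathrm{meas}(\Sigma_n\setminus\Sigma_{n+1})\le CK_n^5\gamma_n^{1/5}.
\]
The sum over $n$ is $o(1)$. By Lemma~\ref{curvature}, the set
$\Sigma=\bigcap_n\Sigma_n$ has measure $2-o(1)$.

\emph{The limit.} The maps $\Psi_n$ converge uniformly to a map $\Psi$ with
the stated bounds. For $h\in\Sigma$ they converge uniformly on
$|\Imm\theta|<\rho/4$, and $\beta_n(h)$ converges to a limit $\beta(h)$.
Passing to the limit in $G\Psi_n=\Psi_nG_n$ gives the conjugacy. Finally,
$\|m\cdot\beta(h)\|\ge\gamma_n-CK_nd_n>0$ whenever $0<|m|\le K_n$.
\end{proof}

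\subsection{End of the proof of Theorem~\ref{main}}\label{endproof}

Fix $h\in\Sigma$. Put $\beta=\beta(h)$, $z_*=z_0+\eps h$ and
$\mathcal T(\theta)=\mathcal K\Psi(\theta,h)$. Lemmas~\ref{return} and
\ref{kam} give
\[
M\mathcal T(\theta)=\mathcal T(\theta+(0,1)),\qquad
\mathcal T(\theta+\beta)=D\mathcal T(\theta),
\]
the second identity for $|\tau|<2$. We use it to extend $\mathcal T$
analytically to $\RR^2$. Then $\mathcal T$ descends to a map from the quotient
of $\RR^2$ by the lattice generated by $(1,0)$ and $\beta$ into
$\TT^2\times J'$. In the basis given by these two vectors, $M$ acts as the
translation by
\[
\Big(-\frac{\beta^1}{\beta^2},\ \frac1{\beta^2}\Big)
=\big(\bar f_\eps(z_*)+o(\eps),\ \eps g_\eps(z_*)+o(\eps^2)\big).
\]
This translation is minimal, because $1,\beta^1,\beta^2$ are rationally
independent.

For $-1\le\tau\le\beta^2+1$, the map $\mathcal T$ and its derivative differ
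from those of $\Lambda(\cdot,h)$ by $o(1)$ in the norm $|\cdot|_\eps$. In
particular,
\[
z=z_*+o(\eps),\qquad y=\tau/\beta^2+o(\eps).
\]
By periodicity these estimates hold everywhere. The derivative of
$(x,y/\eps,z/\eps)$ with respect to $\theta$ has rows $(1,O(1))$,
$(0,g_\eps(z_*))$ and $(0,0)$, up to $o(1)$. So the projection of the torus to
$(x,y)$ is a covering of degree one, and the torus is an analytic graph with
slope $o(1)$.

Undoing the transformation of Lemma~\ref{normalform}, we obtain an analytic
$C\eps$-torus with $\nu=1/\beta^2$. The constant $C$, and the constants in the
rotation vector, come from that transformation alone. They do not depend on
$\gamma$ once $\eps$ is small enough in terms of $\gamma$.

The slab $|z-z_0|\le\eps/2$ is covered by the image under $\mathcal K$ of the
set $-1<\tau<2\tau_0$, $|h|<3/4$. The Jacobian of $\mathcal K$ is $O(\eps^2)$,
and $\tau_0=O(1/\eps)$. By Lemma~\ref{kam}, the part of the slab not covered
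by the tori has measure $o(\eps)$. Since $O(1/\eps)$ such slabs cover
$\TT^2\times J_\gamma$, the tori miss a subset of $\TT^2\times J$ of measure
at most $\mathrm{meas}(J\setminus J_\gamma)+o(1)$. Letting $\gamma$ tend to
$0$ slowly enough with $\eps$ proves the three numbered statements.

Apply them to a slightly larger interval. Every point of $\TT^2\times J$ then
lies between two invariant graphs whose distance from its level tends to $0$
with $\eps$, uniformly in the point. The region between two invariant graphs
is invariant. After enlarging $\eta$, this proves the last statement.
\hspace*{\fill}\rule{0.5em}{0.5em}

\subsection{Proof of Theorem~\ref{converse}}

We use the original coordinates. Let $I_*=(y_*,z_*)$ be active, with
$f(I_*)=p/q$ in lowest terms. The function
\[
\hat F(x)=\frac1q\sum_{j<q}F(x+jp/q,I_*)=\sum_{k\in q\ZZ\setminus\{0\}}F_k(I_*)e(kx)
\]
is not constant. Choose $x^\pm$ with $\hat F(x^+)\ne\hat F(x^-)$.

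Let $\lambda>0$ be small, and suppose that there is a
$\lambda^2\sqrt\eps$-torus at the level $z_*$. Follow its two points above
$(x^\pm,y_*)$ for $n$ steps, where $n$ is the multiple of $q$ nearest to
$\lambda/\sqrt\eps$. During this time $|I_j-I_*|\le C\lambda\sqrt\eps$, and so
$|x_j-x^\pm-jp/q|\le C(\lambda^2+\sqrt\eps)$. Hence
\[
I_n-I_0=n\eps\big[(g(z_*),0)+\hat F(x^\pm)+O(\lambda^2+\sqrt\eps)\big].
\]
The two displacements differ by at least $c\lambda\sqrt\eps$. By the
definition of a $\delta$-torus, they differ by at most $4\lambda^2\sqrt\eps$
in each component. This is impossible for small $\lambda$. If the
$z$-component of $\hat F$ is not zero, the argument needs only the bound on
$z$. This proves the first two statements.

For the last one, call a component of a curve $\{f=p/q\}$ active if it
contains an active point. By analyticity, all but countably many of its points
are then active. So the projection $\mathcal S'$ of the active components to
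the $z$-axis contains $\mathcal S$ and differs from it by a countable set.
Also, $f$ is constant on only a discrete set of levels.

Let $z_*\in\overline{\mathcal S'}\setminus\mathcal S'$ lie outside that
discrete set. Active components accumulate at some point $(y_*,z_*)$. The
level curve of $f$ through this point is not contained in $z=z_*$. Say that it
reaches $z=z_*+2c$. The nearby active components then reach $z=z_*+c$, and
they avoid $z=z_*$. So $(z_*,z_*+c)\subset\mathcal S'$. Thus $z_*$ is an
endpoint of a component of the interior of $\mathcal S'$, and there are at
most countably many such points.
\hspace*{\fill}\rule{0.5em}{0.5em}

\section{Application to Hill's spherical vortex flow and the ABC map}\label{appl}

The meridional part of the flow (\ref{hill}) has the Hamiltonian
$H=R\zeta^2-R+2R^2$. The interior of the vortex is foliated by the tori
$H=-\ell$, $0<\ell<1/8$. On such a torus $R$ ranges over the interval
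\[
\mathcal I(\ell)=\Big[\frac{1-\sqrt{1-8\ell}}4,\ \frac{1+\sqrt{1-8\ell}}4\Big].
\]
We add to (\ref{hill}) the forcing
\begin{equation}\label{forcing}
\mathbf u_1\cos(\Omega t/\eps)+\mathbf u_2\sin(\Omega t/\eps).
\end{equation}
Here $\Omega>0$, and $\mathbf u_1,\mathbf u_2$ are arbitrary real analytic
divergence-free fields in the interior of the vortex. They need be neither
small nor axisymmetric.

\begin{corollary}\label{hillcor}
Let $J\subset(0,1/8)$ be a compact interval such that $\mathcal I(\ell)$
contains no integer multiple of $1/\Omega$ for any $\ell\in J$. Then the
period map of the forced flow satisfies the conclusions of Theorem~\ref{main}
in the shell $-H\in J$. In particular, if $\Omega\le2$, invariant tori fill
the whole vortex up to a set whose measure tends to $0$ with $\eps$.
\end{corollary}

\begin{proof}
Use the time $s=t/\eps$, the angle $x=\vartheta/2\pi$, and action-angle
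coordinates $(y,z)$ for $H$. The map over the period $2\pi/\Omega$ has the
form (\ref{map}), with $f=1/(\Omega R)$ and with $g$ inversely proportional to
the period of the meridional motion. Assumptions~\ref{A1} and \ref{A2} hold.

Assumption~\ref{A3} is equivalent to the linear independence of $1$,
$\oint dt$ and $\oint dt/R$ as functions of $\ell$. We have
\[
\oint dt=\int_{\mathcal I(\ell)}\frac{dR}{\sqrt{R(R-2R^2-\ell)}},\qquad
\oint\frac{dt}R=\int_{\mathcal I(\ell)}\frac{dR}{R\sqrt{R(R-2R^2-\ell)}} .
\]
As $\ell\to0$, these integrals grow like $\log(1/\ell)$ and $1/\ell$. So the
three functions are independent on $(0,1/8)$, and by analyticity on every
subinterval.

Let $u_{j,k}(I)$ be the $k$th Fourier coefficient in $\vartheta$ of the
$I$-component of $\mathbf u_j$. Then
\[
F_k=\int_0^{2\pi/\Omega}(u_{1,k}\cos\Omega s+u_{2,k}\sin\Omega s)\,
e^{iks/R}\,ds .
\]
This vanishes whenever $kf=k/(\Omega R)$ is an integer other than $\pm1$.
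Active points can therefore lie only on the cylinders $R=|k|/\Omega$. Since
$R<1/2$ in the vortex, there are none if $\Omega\le2$.
\end{proof}

On the cylinder $R=k/\Omega$, $k>0$, the coefficient is
$F_k=\frac\pi\Omega(u_{1,k}+iu_{2,k})$. By Theorem~\ref{converse}, tori of
this kind are absent at every level that meets the cylinder at a point where
$F_k\ne0$. So the restriction in Corollary~\ref{hillcor} cannot be dropped.

This flow was proposed in \cite{VM} as an application of the case $f=f(z)$.
However, the change of $\vartheta$ that makes the swirl frequency constant on
each torus has size $1/\eps$. After that change, the forcing oscillates on the
scale $\eps$ in the slow angle and is not analytic uniformly in $\eps$. The
dependence of $f$ on $y$ is therefore essential in this example.

Our second example is a two-action ABC map, of the type studied in
\cite{FKP,PF}:
\begin{equation}\label{abc}
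\begin{array}{ccl}
p_1&=&p+\eps(\sin\vartheta+\cos q)\\
q_1&=&q+\eps(\sin p_1+\cos\vartheta)\\
\vartheta_1&=&\vartheta+\lambda_1\cos p_1+\lambda_2\sin q_1 .
\end{array}
\end{equation}
We take $0<\lambda_2<\lambda_1$ and $\lambda_1+\lambda_2<2\pi$. The averaged
system conserves $H=\cos p+\sin q$. We consider the cell $0<H<2$ around
$(p,q)=(0,\pi/2)$.

\begin{corollary}
Put $H_c=1-\lambda_2/\lambda_1$. The conclusions of Theorem~\ref{main} hold
for (\ref{abc}) in every compact shell contained in $H_c<H<2$. For each level
in $0<H\le H_c$, there is $c>0$ such that no invariant graph lies within
$c\sqrt\eps$ of it when $\eps$ is small.
\end{corollary}

\begin{proof}
The map is a composition of shears, and the levels bound solid tori. So
Assumption~\ref{A1} holds. We have $2\pi f=\lambda_1\cos p+\lambda_2\sin q$,
whose gradient vanishes in the cell only at the center. So
Assumption~\ref{A2} holds. The symmetry that exchanges $p$ and $q-\pi/2$ gives
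$2\pi\bar f=(\lambda_1+\lambda_2)H/2$. As $H\to0$, the function $g$ decays
like $1/\log(1/H)$, so it is not affine in $H$. This gives
Assumption~\ref{A3}.

Only the harmonics $k=\pm1$ occur in $F$. Their $z$-components do not vanish,
because $\nabla H\ne0$. Since $|f|<1$, the active points are the zeros of $f$.
On the level $H$ the maximum of $f$ is positive, and the minimum of $2\pi f$
is $\lambda_2+\lambda_1(H-1)$. So the level is active exactly when
$H\le H_c$.
\end{proof}

\section{Conclusions}\label{conc}

We have found a necessary and sufficient condition for the averaged tori of a
two-action volume-preserving map to give rise to nearby invariant tori. It
involves only the first-order perturbation of the slow variables, evaluated on
the resonances. When it holds, the tori exist for every small $\eps$ and fill
almost all of the volume, although they cross a dense set of resonances.
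Resonance-induced dispersion is thus confined to the levels that meet a
first-order resonance. In particular, under our assumptions, uniform mixing of
the kind observed in \cite{SolMez} can occur for arbitrarily small $\eps$ only
if the active levels are dense.

Three points are not settled here. Theorem~\ref{converse} excludes tori close
to an active level, but it does not construct orbits that travel across the
active region. We have not estimated the rate at which $\eta(\eps)$ tends to
zero. Finally, Lemma~\ref{curvature} uses analyticity in an essential way, and
we do not know whether Theorem~\ref{main} holds for all small $\eps$ when the
map is only smooth.

\end{document}
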